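\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{An elementary proof of subexponential Wasserstein bounds\\
for Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sandri\'c, Arapostathis and Pang obtained rates of convergence in the
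$\mathrm{L}^p$-Wasserstein distance for irreducible and aperiodic Markov
processes under a Foster--Lyapunov condition. They deduced these rates from the
theory of ergodicity in weighted total variation norms. We give a short direct
proof, whose only input from Markov chain theory is the existence of one small
set. Conservation of mass allows us to subtract a constant from the regeneration
probability, and this turns the renewal equation into a contraction. One
estimate then covers discrete and continuous time, and exponential and
subexponential rates. It also improves the bounds for $p>1$. A backward
recurrence time chain shows that the resulting exponent is optimal, and that a
parenthesis in the original statement has to be moved.
\end{abstract}

\section{Introduction}\label{S1}

How fast a Markov process approaches equilibrium can often be read off from a
drift inequality for a single function. This article gives an elementary proof
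of the Wasserstein form of this principle, which is the main theorem of
Sandri\'c, Arapostathis and Pang \cite[Theorem~1.1]{SAP}.

Throughout, $(\X,\dist)$ is a Polish metric space, and $\T$ is $\RR_+$ or $\Z_+$,
equipped with Lebesgue or counting measure $\tau$, respectively. We consider a
conservative time-homogeneous Markov process $\{X(t)\}_{t\in\T}$ on $\X$, with
c\`adl\`ag paths if $\T=\RR_+$. Its transition kernels $P_t$ act on functions
to the right and on measures to the left.

\subsection{Summary of the results}

We first fix the terminology. The process is \emph{irreducible} if there is a
nonzero $\sigma$-finite measure $\psi$ such that
$\int_\T P_t(x,B)\,\tau(\D t)>0$ for all $x$ whenever $\psi(B)>0$. An
irreducible process is \emph{aperiodic} if
\begin{itemize}
\item for $\T=\RR_+$: the chain with kernel $P_{t_0}$ is irreducible for some
$t_0>0$;
\item for $\T=\Z_+$: there are no disjoint nonempty Borel sets
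$B_1,\dots,B_k$, $k\ge2$, with $P_1(\cdot,B_{i+1})=1$ on $B_i$ for all $i$
modulo $k$.
\end{itemize}
A Borel set $C$ is \emph{petite} if
$\int_\T P_t(x,\cdot)\,\chi(\D t)\ge\nu_\chi$ for all $x\in C$, where $\chi$ is
a probability measure on $\T$ and $\nu_\chi$ is a nonzero measure on $\X$. For
$p\ge1$, $\W_p^p(\mu_1,\mu_2)$ is the infimum of $\int\dist^p\,\D\Pi$ over the
couplings $\Pi$ of $\mu_1$ and $\mu_2$.

\begin{theorem}\label{T1}
Let $\{X(t)\}_{t\in\T}$ be irreducible and aperiodic. Let
$V\colon\X\to[1,\infty)$ be continuous, let
$\phi\colon[1,\infty)\to(0,\infty)$ be nondecreasing, differentiable and
concave, and put $f=\phi\circ V$. Assume that, for a petite set $C$ and a
constant $b>0$,
\begin{equation}\label{drift}
P_tV+\int_{[0,t)}P_sf\,\tau(\D s)\,\le\,V+b\int_{[0,t)}P_s\Ind_C\,\tau(\D s)
\qquad\forall\,t\in\T\,,
\end{equation}
and that, for some $c>0$, $\eta\ge1$ and $x_0\in\X$,
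\begin{equation}\label{growth}
f(x)\,\ge\,c\,\bigl(1+\dist(x_0,x)\bigr)^\eta\qquad\forall\,x\in\X\,.
\end{equation}
Then there is a unique invariant probability measure $\pi$, and
$\pi(f)<\infty$. Put $\Phi(v)=\int_1^v\D u/\phi(u)$ and
$r=\phi\circ\Phi^{-1}$. For each $p\in[1,\eta]$ there are $K,\gamma>0$ such that
the following hold for all $t\in\T$ and $x,y\in\X$.
\begin{enumerate}
\item[\textup{(i)}] If $\lim_{v\to\infty}\phi'(v)=0$, then
\begin{align}
\bigl(1\vee r(t)^{1-p/\eta}\bigr)\,\W_p^p(\delta_xP_t,\pi)
&\,\le\,K\,V(x)\,,\label{pointwise}\\
\int_\T\bigl(1\vee r(s)^{1-p/\eta}\bigr)\,
\W_p^p(\delta_xP_s,\delta_yP_s)\,\tau(\D s)
&\,\le\,K\,\bigl(V(x)+V(y)\bigr)\,.\label{integrated}
\end{align}
\item[\textup{(ii)}] If $\lim_{v\to\infty}\phi'(v)=0$, then
\begin{equation}\label{mixed}
\Bigl(1\vee\Bigl(t^{(\eta-p)/p}\wedge
\bigl[t^{(1-p)/p}\,r(t)^{(\eta-1)/(p\eta)}\bigr]\Bigr)\Bigr)\,
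\W_p(\delta_xP_t,\pi)\,\le\,K\,V(x)^{1/p}\,.
\end{equation}
\item[\textup{(iii)}] If $\phi(v)=\hat c\,v$ for some $\hat c>0$, then
\begin{equation}\label{exponential}
\mathrm{e}^{\gamma t}\,\W_p^p(\delta_xP_t,\pi)\,\le\,K\,V(x)\,,
\quad\text{and}\quad
\bigl(1\vee t^{\eta/p-1}\bigr)\,\W_p(\delta_xP_t,\pi)\,\le\,K\,V(x)^{1/p}\,.
\end{equation}
\end{enumerate}
\end{theorem}

Parts (i)--(iii) contain the corresponding parts of \cite[Theorem~1.1]{SAP},
read as in Remark~\ref{R1} below. There, \eqref{pointwise}, \eqref{integrated}
and the exponential bound are stated for $p=1$ only, and the bounds for general
$p$ have larger right-hand sides. The further hypotheses of \cite{SAP} (local
compactness, the strong Markov property, closedness of $C$, and boundedness of
$V$ on $C$) are not needed.

\begin{remark}\label{R1}
Two points in the wording of \cite{SAP} need correcting.

(a) In \cite[(1.5)]{SAP} the power of $r(t)$ stands outside the minimum. The
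proof given there yields the rate in \eqref{mixed}, with that power inside. The
printed inequality follows from \eqref{pointwise} if $p=1$ or $r(t)=O(t^\eta)$,
but it is false in general; see Section~\ref{S3.1}.

(b) For $\T=\Z_+$, aperiodicity is phrased in \cite{SAP} in terms of cyclic
partitions of $\X$. As usual, these must be understood as partitions up to a
null set, which gives the definition above; see Section~\ref{S3.2}.
\end{remark}

For completeness we also include the companion lower bound
\cite[Theorem~1.2]{SAP}. It does not require $\X$ to be a length space.

\begin{theorem}\label{T2}
Assume \eqref{drift}, and let $L\colon\X\to[0,\infty)$ be Lipschitz with
$V\ge c\,L^\theta$, where $c>0$ and $\theta>\vartheta\ge1$. Let $\pi$ be an
invariant probability measure with $\pi(L^{\vartheta+\varepsilon})=\infty$ for
some $\varepsilon\in(0,\theta-\vartheta)$. Then, for all $p\in[1,\vartheta]$,
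$\iota\in(0,\theta-\vartheta-\varepsilon)$ and $x\in\X$, there are $\bar c>0$
and times $t_n\uparrow\infty$ such that
\[
\W_p(\delta_xP_{t_n},\pi)\,\ge\,\bar c\,\bigl(t_n+V(x)\bigr)^{
-\frac{\vartheta-p+\varepsilon+\iota}{(\theta-\vartheta-\varepsilon-\iota)p}}
\qquad\forall\,n\,.
\]
\end{theorem}

\subsection{Literature review}

In \cite{SAP}, the upper bounds are deduced from the subgeometric ergodic
theorems of Douc, Fort and Guillin \cite{DFG} and Douc, Fort, Moulines and
Soulier \cite{DFMS}, and from the geometric ones in \cite{DMT,MT}. Nearly all
the difficulty lies in those theorems. The subgeometric ones rest in turn on
\cite{FR,TT,NT}. That route passes through moments of hitting times,
$(f,r)$-regular sets, a split chain, and a renewal theorem with rates.

Shorter proofs are known under stronger hypotheses. Douc, Moulines and Soulier
\cite{DMS} use coupling in discrete time, with a small set outside which $f>b$.
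Hairer \cite{Hairer} uses coupling in continuous time for the total variation
distance, with a mixing condition on the sublevel sets of $V$; see also
\cite{Bernou}. Ca\~nizo and Mischler \cite{CM} give a semigroup proof, with a
mixing condition on a sublevel set of $f$ that is large relative to the
constants in the drift inequality. In these arguments the drift must compensate
the term $b\Ind_C$ outside the mixing region. Theorem~\ref{T1} assumes no such
relation, and even allows $\phi$ to be bounded.

The proof below works with a small set of any size. It uses no stopping times,
coupling of trajectories, renewal theorem, Wiener-type lemma or stochastic
calculus. Its central step is Lemma~\ref{L4}. The idea of subtracting a
conserved quantity from a renewal kernel comes from the analysis of
age-structured populations; see Gwiazda and Perthame \cite{GP} and
\cite[Chapter~3]{Perthame}. In its simplest form it requires the kernel to stay
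nonnegative after the subtraction, and gives exponential decay. For a kernel with
a subexponential tail, nonnegativity is lost. Our observation is that
subtracting a multiple $\lambda$ gains an amount of order $\lambda$, while the
change of sign costs only $o(\lambda)$. We are not aware of an earlier use of
this observation in the present setting.

The other ingredients are known, and we prove them in the form needed.
Lemma~\ref{L1} is a variant of \cite[Theorem~5.5.7]{MT} and
\cite[Proposition~6.1]{MT2}. The function $H$ in Lemma~\ref{L2} comes from
\cite{DFMS,DFG}. The residual kernel $Q$ and the expansion \eqref{duhamel} are
classical \cite{Nummelin}, and the absorption step in Lemma~\ref{L3} has
counterparts in \cite{DMS,Bernou}. Constructing $\pi$ from summable increments
is as in \cite{CM}, and passing from summability to exponential decay is a
discrete form of Datko's theorem \cite{Datko}. The bound on $\W_p$ by a weighted
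norm is \cite[Theorem~6.15]{Villani}; see \cite{MX} for a recent use of such
bounds. The proof of Theorem~\ref{T2} is the comparison of tails from
\cite{Hairer,SAP}, applied directly to a coupling.

\subsection{Organization of the article}

Section~\ref{S2} contains four lemmas, followed by the proofs of
Theorems~\ref{T1} and~\ref{T2}. Section~\ref{S3} treats two examples, and
Section~\ref{S4} comments on the scope of the argument.

\section{Proofs of the main results}\label{S2}

The hypotheses of Theorem~\ref{T1} are in force until the end of its proof. The
letter $K$ denotes a finite positive constant that may change from one
occurrence to the next. It never depends on the time, the starting point or the
initial measure. For a signed measure $\mu$ and a function $w\ge0$ we write
$\norm{\mu}_w=|\mu|(w)$.

By concavity $\phi$ grows at most linearly, so $f\le KV$ and $\Phi$ maps
$[1,\infty)$ onto $[0,\infty)$. Define
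\[
R(t)=r(t)/r(0)\quad\text{if }\phi'(v)\to0\,,\qquad\qquad
R(t)=1\quad\text{otherwise.}
\]
Since $(\log r)'=\phi'\circ\Phi^{-1}$, in both cases $R$ is nondecreasing and,
for each $u\ge0$,
\begin{equation}\label{ratio}
t\mapsto R(t+u)/R(t)\ \text{ is nonincreasing, equals $R(u)$ at $t=0$, and tends
to $1$.}
\end{equation}
In particular, $R(t+u)\le R(t)R(u)$.

We quote one result, the existence of small sets, from
\cite[Theorems~5.2.2 and~5.4.4]{MT}.

\begin{quote}
\emph{For an irreducible Markov kernel $S$ on $\X$ there are a Borel set $D$, an
integer $k_0\ge1$ and a measure $\nu_0$ with $\nu_0(D)>0$, such that
$S^{k_0}(x,\cdot)\ge\nu_0$ for $x\in D$, and $\sum_kS^k(x,D)>0$ for all
$x\in\X$. If $S$ is aperiodic, then also $\nu_0S^k(D)>0$ for all large $k$.}
\end{quote}

\begin{lemma}\label{L1}
There are a Borel set $C'\supseteq C$, a positive $T\in\T$, a constant
$\varepsilon_0>0$ and a probability measure $\nu$ with $\nu(C')>0$, such that
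\[
P_t(x,\cdot)\,\ge\,2\varepsilon_0\,\nu\qquad
\forall\,x\in C'\,,\ t\in\T\cap[T,2T]\,.
\]
\end{lemma}

\begin{proof}
Apply the quoted result to $S=P_{t_0}$, where $t_0=1$ if $\T=\Z_+$. Put
$m=k_0t_0$ and $g(t)=\nu_0P_t(D)$. We claim that, for some $t_1\in\T$, the
function $g$ is bounded away from zero on bounded subsets of
$\T\cap[t_1,\infty)$. For $\T=\Z_+$ this is part of the quoted result.

Let $\T=\RR_+$. Since $\sum_kg(t+kt_0)>0$ for every $t$, the function $g$ is not
a.e.\ zero. Also $g(t+m+u)\ge g(t)g(u)$, whence
$t\,g(t+m)\ge\int_0^tg(u)g(t-u)\,\D u$. This convolution is continuous and not
identically zero, so $g$ is bounded away from zero on an interval
$[\alpha,\alpha']$ with $\alpha<\alpha'$. By induction the same is true on each
interval $[k\alpha+(k-1)m,\,k\alpha'+(k-1)m]$. Consecutive intervals overlap for
large $k$, and the claim follows.

Choose $t_2\in\T$ with $2\beta:=\nu_\chi P_{t_2}(D)>0$, and $t_3\in\T$ with
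$\chi\bigl((t_3,\infty)\bigr)\le\beta$. For $x\in C$ we have
$\int_{[0,t_3]}P_{t+t_2}(x,D)\,\chi(\D t)\ge\beta$. So every
$x\in C':=C\cup D$ admits a time $u\le t_2+t_3$ with $P_u(x,D)\ge\beta$ (take
$u=0$ if $x\in D$). Let $T=t_1+t_2+t_3+2m$. For $t\in\T\cap[T,2T]$, the
factorization $P_t=P_uP_mP_{t-u-2m}P_m$ gives
$P_t(x,\cdot)\ge\beta\,g(t-u-2m)\,\nu_0$, and $t-u-2m\in[t_1,2T]$. It remains to
normalize $\nu_0$.
\end{proof}

Since \eqref{drift} persists when $C$ is enlarged, we replace $C$ by $C'$. Set
\[
P=P_T\,,\qquad \sigma=\varepsilon_0\Ind_C\,,\qquad
Q(x,\cdot)=P(x,\cdot)-\sigma(x)\,\nu\,,\qquad R_n=R(nT)\,.
\]
Then $\sigma(x)\,\nu\le Q(x,\cdot)\le P(x,\cdot)$, $Q1=1-\sigma$ and
$\nu(\sigma)>0$. By \eqref{drift}, $P_sV\le V+bs$. Together with
Lemma~\ref{L1} this gives $\nu(V)<\infty$. Together with Jensen's inequality and
$f\ge\phi(1)$ it gives
\begin{equation}\label{short}
P_sf\,\le\,\phi(V+bs)\,\le\,f+\phi'(1)\,bs\,\le\,Kf
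\qquad\forall\,s\in\T\cap[0,T]\,.
\end{equation}

The next lemma brings the rate $r$ into the drift inequality.

\begin{lemma}\label{L2}
Suppose that $\phi'(v)\to0$, and let $H(t,v)=\Phi^{-1}\bigl(t+\Phi(v)\bigr)$.
Then
\[
P\,H(t+T,V)\,\le\,H(t,V)+b\,R(t+T)\int_{[0,T)}P_s\Ind_C\,\tau(\D s)
\qquad\forall\,t\ge0\,.
\]
\end{lemma}

\begin{proof}
We have $\partial_vH(t,v)=R\bigl(t+\Phi(v)\bigr)/R\bigl(\Phi(v)\bigr)$. By
\eqref{ratio}, $H(t,\cdot)$ is concave, with derivative in $(0,R(t)]$. Moreover,
$\partial_tH=\phi(v)\,\partial_vH$ is nondecreasing in $t$. Hence, for $h>0$ and
$v,v'\ge1$,
\[
H(t+h,v')-H(t,v)\,\le\,\partial_vH(t+h,v)\,\bigl(v'-v+h\,\phi(v)\bigr)\,.
\]
Let $h\in\T$, take $v=V(x)$ and $v'=V(X(h))$, and apply $\Exp_x$. By
\eqref{drift},
\[
P_hH(t+h,V)(x)-H\bigl(t,V(x)\bigr)\,\le\,R(t+h)\int_{[0,h)}
\Exp_x\Bigl[b\Ind_C(X(s))+\bigl(f(x)-f(X(s))\bigr)^+\Bigr]\tau(\D s)\,.
\]
Now let $T/h$ be an integer. Replace $t$ by $t+kh$, apply $P_{kh}$, and sum over
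$0\le k<T/h$. This gives the assertion, up to the error term
\[
R(t+T)\int_{[0,T)}\Exp_x\Bigl[
\bigl(f(X(h\lfloor s/h\rfloor))-f(X(s))\bigr)^+\Bigr]\tau(\D s)\,.
\]
If $\T=\Z_+$, take $h=1$, and the error vanishes. If $\T=\RR_+$, let $h\to0$.
Since $f$ is continuous and the paths are c\`adl\`ag, the expression in square
brackets tends to $0$ for $\D s\otimes\Prob_x$-a.e.\ $(s,\omega)$. It is
uniformly integrable, because $\phi(v)=o(v)$ and
$\sup_{s\le T}P_sV(x)<\infty$. So the error tends to $0$.
\end{proof}

We now sum the two drift inequalities along the powers of $Q$.

\begin{lemma}\label{L3}
We have $\sum_{n\ge0}Q^n(R_n+f)\le KV$.
\end{lemma}

\begin{proof}
For $s\in\T\cap[0,T]$, Lemma~\ref{L1} gives
$P_{2T-s}\sigma\ge2\varepsilon_0\nu(\sigma)\Ind_C$. Applying $P_s$ we get
$P_s\Ind_C\le KP^2\sigma$. Since $P^2\sigma=1-P^2Q1\le1-Q^31$, it follows that
\begin{equation}\label{visits}
\int_{[0,T)}P_s\Ind_C\,\tau(\D s)\,\le\,K\,(1-Q^31)\,.
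\end{equation}
By \eqref{short}, $Pf=P_sP_{T-s}f\le KP_sf$. Thus \eqref{drift} and
\eqref{visits} give
\[
QV+K^{-1}Qf\,\le\,V+K\,(1-Q^31)\,.
\]
Apply $Q^n$ and sum over $n$. The terms containing $V$ telescope, and
$\sum_n(Q^n1-Q^{n+3}1)\le3$. As $f\le KV$, we obtain $\sum_{n\ge0}Q^nf\le KV$.
Since $f\ge\phi(1)$, this proves the lemma when $R\equiv1$.

Suppose that $\phi'(v)\to0$, and put $U_n=H(nT,V)-H(nT,1)\ge0$, so that
$U_0\le V$. We have $\partial_tH(t,1)=\phi(1)R(t)$ and $R_{n+1}\le R_1R_n$. So
Lemma~\ref{L2} and \eqref{visits} give
\[
QU_{n+1}+T\phi(1)\,R_n\,\le\,U_n+K_1R_n\,(1-Q^31)
\]
for a constant $K_1$. Apply $Q^n$ and sum over $n<M$. With $R_n=0$ for $n<0$,
\[
T\phi(1)\sum_{n<M}R_n\,Q^n1\,\le\,V+K_1\sum_{n<M}(R_n-R_{n-3})\,Q^n1\,.
\]
By \eqref{ratio}, $K_1(R_n-R_{n-3})\le\frac12T\phi(1)R_n$ for all but finitely
many $n$. Move those terms to the left, bound $Q^n1$ by $1\le V$ in the finitely
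many others, and let $M\to\infty$.
\end{proof}

The main step is to replace $Q$ by $P$. This is possible for measures of mass
zero.

\begin{lemma}\label{L4}
Every signed measure $\mu$ with $\mu(\X)=0$ and $\norm{\mu}_V<\infty$ satisfies
\[
\sum_{n\ge0}\norm{\mu P^n}_{R_n+f}\,\le\,K\,\norm{\mu}_V\,.
\]
\end{lemma}

\begin{proof}
Put $a_n=\mu P^n\sigma$. Iterating $\mu P^{n+1}=\mu P^nQ+a_n\nu$ gives
\begin{equation}\label{duhamel}
\mu P^n\,=\,\mu Q^n+\sum_{k<n}a_k\,\nu Q^{n-1-k}\,.
\end{equation}
Since $\mu P^n$ has mass zero, $a_n=\mu P^n(\sigma-\lambda)$ for every constant
$\lambda\in(0,1)$. Integrating $\sigma-\lambda$ against \eqref{duhamel}, we find
\begin{equation}\label{renewal}
a_n\,=\,\mu Q^n(\sigma-\lambda)+\sum_{k<n}a_k\,\kappa_{n-1-k}\,,
\qquad \kappa_j:=\nu Q^j(\sigma-\lambda)\,.
\end{equation}

We show that this equation is a contraction for small $\lambda$. Write
$q_j=\nu Q^j1$ and $\sigma_j=\nu Q^j\sigma=q_j-q_{j+1}$, so that
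$\kappa_j=\sigma_j-\lambda q_j$ and $\sum_j\sigma_j\le1$. We have
$\sigma_j\ge\nu(\sigma)^{j+1}>0$ because $Q(x,\cdot)\ge\sigma(x)\nu$, and
$\sum_jR_jq_j<\infty$ by Lemma~\ref{L3}. The identity $|u-v|=u+v-2(u\wedge v)$
gives
\[
\sum_j|\kappa_j|\,\le\,1+\lambda\sum_j
\Bigl(q_j-2\Bigl(q_j\wedge\frac{\sigma_j}{\lambda}\Bigr)\Bigr)\,.
\]
As $\lambda\downarrow0$, the last sum tends to $-\sum_jq_j\le-1$ by dominated
convergence. We may therefore fix $\lambda$ with $\sum_j|\kappa_j|<1$.

To include the rate, use the weights $\rho_n=R_{N+n}/R_N$. By \eqref{ratio},
\[
R_n/R_N\le\rho_n\le R_n\,,\qquad \rho_{k+j}\le\rho_k\,\rho_j\,,\qquad
\rho_n\to1\ \text{ as }N\to\infty\,.
\]
Since $\rho_{j+1}|\kappa_j|\le R_1R_jq_j$, dominated convergence allows us to fix
$N$ with $\kappa:=\sum_j\rho_{j+1}|\kappa_j|<1$. Neither $\lambda$ nor $N$
depends on $\mu$. Take absolute values in \eqref{renewal}, multiply by $\rho_n$,
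and sum over $n<M$. By Lemma~\ref{L3},
\[
(1-\kappa)\sum_{n<M}\rho_n|a_n|\,\le\,\sum_nR_n\,|\mu|Q^n1\,\le\,K\norm{\mu}_V\,.
\]
Hence $\sum_nR_n|a_n|\le K\norm{\mu}_V$. Finally,
$R_{k+1+j}+f\le R_1R_k(R_j+f)$, so \eqref{duhamel} and Lemma~\ref{L3} give
\[
\sum_n\norm{\mu P^n}_{R_n+f}\,\le\,\sum_n|\mu|Q^n(R_n+f)
+R_1\sum_kR_k|a_k|\,\sum_j\nu Q^j(R_j+f)\,\le\,K\norm{\mu}_V\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\mu_x=\delta_x-\delta_xP$. It has mass zero, and
$\norm{\mu_x}_V\le2V(x)+bT\le KV(x)$. By Lemma~\ref{L4}, the increments
$\mu_xP^n$ of the sequence $\delta_xP^n$ are summable in $\norm{\cdot}_f$. So
$\delta_xP^n$ converges in this norm, and in total variation, to a probability
measure $\pi$ with $\pi(f)<\infty$. Lemma~\ref{L4} for $\delta_x-\delta_y$ shows
that $\pi$ does not depend on $x$. For $\delta_x-\delta_xP_t$ it shows that
$\pi=\pi P_t$. If $\pi'$ is any invariant probability measure, then
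$\pi'=\pi'P^n\to\pi$ by dominated convergence, so $\pi'=\pi$. Since $R$ is
nondecreasing, we also get
\begin{equation}\label{tail}
\norm{\delta_xP^n-\pi}_{R_n+f}\,\le\,\sum_{k\ge n}\norm{\mu_xP^k}_{R_k+f}
\,\le\,KV(x)\,.
\end{equation}
To reach the times between multiples of $T$, note that by \eqref{ratio} and
\eqref{short} every signed measure $\mu$ satisfies
\begin{equation}\label{between}
\norm{\mu P_t}_{R(t)+f}\,\le\,K\,\norm{\mu P^n}_{R_n+f}
\qquad\forall\,t\in\T\cap[nT,(n+1)T)\,.
\end{equation}

Next let $\mu_1,\mu_2$ be probability measures. Couple them by leaving their
common part in place and coupling the remainders arbitrarily. As
$\dist(x,y)^p\le2^{p-1}\bigl(\dist(x_0,x)^p+\dist(x_0,y)^p\bigr)$, this gives
$\W_p^p(\mu_1,\mu_2)\le2^{p-1}\norm{\mu_1-\mu_2}_{\dist(x_0,\cdot)^p}$. By
\eqref{growth},
$R(t)^{1-p/\eta}\,\dist(x_0,\cdot)^p\le KR(t)^{1-p/\eta}f^{p/\eta}\le K(R(t)+f)$.
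Therefore
\begin{equation}\label{wasserstein}
R(t)^{1-p/\eta}\,\W_p^p(\mu_1,\mu_2)\,\le\,K\,\norm{\mu_1-\mu_2}_{R(t)+f}\,.
\end{equation}

(i) Here $1\vee r\le KR$. The bound \eqref{pointwise} follows from
\eqref{wasserstein}, \eqref{between} with $\mu=\delta_x-\pi$, and \eqref{tail}.
The bound \eqref{integrated} follows from \eqref{wasserstein}, \eqref{between}
and Lemma~\ref{L4} with $\mu=\delta_x-\delta_y$.

(ii) If $t\le r(t)^{1/\eta}$, then $t^{\eta-p}\le r(t)^{1-p/\eta}$. Otherwise
$t^{1-p}\,r(t)^{(\eta-1)/\eta}\le r(t)^{1-p/\eta}$. So \eqref{mixed} follows
from \eqref{pointwise} on taking $p$-th roots.

(iii) Here $R\equiv1$, and $1+f$ is comparable to $V$. Put
$A_n=\sum_{k\ge n}\norm{\mu_xP^k}_V$. Lemma~\ref{L4} applied to $\mu_xP^n$ gives
$A_n\le K_2(A_n-A_{n+1})$ for a constant $K_2>1$. Hence
\[
\norm{\delta_xP^n-\pi}_V\,\le\,A_n\,\le\,(1-1/K_2)^nA_0
\,\le\,K\,(1-1/K_2)^n\,V(x)\,.
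\]
By \eqref{between} and \eqref{wasserstein} we obtain the first bound in
\eqref{exponential}, which implies the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\alpha=\vartheta+\varepsilon+\iota\in(p,\theta)$. Since
$\pi(L^{\vartheta+\varepsilon})=\infty$, there are levels $\ell_n\uparrow\infty$
with $\pi(L>2\ell_n)\ge2\ell_n^{-\alpha}$. Put
$t_n=\bigl\lfloor\bigl(c\,\ell_n^{\theta-\alpha}-V(x)\bigr)/b\bigr\rfloor$.
After passing to a subsequence, these times are positive and increasing. By
\eqref{drift} and Markov's inequality,
\[
\Prob_x\bigl(L(X(t_n))>\ell_n\bigr)\,\le\,\frac{V(x)+b\,t_n}{c\,\ell_n^\theta}
\,\le\,\ell_n^{-\alpha}\,.
\]
So every coupling of $\delta_xP_{t_n}$ and $\pi$ gives mass at least
$\ell_n^{-\alpha}$ to $\{L\le\ell_n\}\times\{L>2\ell_n\}$. On this set
$\dist\ge\ell_n/\mathrm{Lip}(L)$, and therefore
$\W_p^p(\delta_xP_{t_n},\pi)\ge\mathrm{Lip}(L)^{-p}\,\ell_n^{p-\alpha}$. The
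assertion follows because
$\ell_n^{\theta-\alpha}\le K\bigl(t_n+V(x)\bigr)$.
\end{proof}

\section{Examples}\label{S3}

\subsection{A backward recurrence time chain}\label{S3.1}

Fix $\beta\in(0,1]$, and give $\X=\Z_+$ the metric $\dist(m,n)=|m^3-n^3|$. Let
the chain move from $n$ to $n+1$ with probability
$\bigl(\frac{n+1}{n+2}\bigr)^{7+\beta}$, and to $0$ otherwise. It is irreducible
and aperiodic, finite sets are petite, and $\pi(n)$ is proportional to
$(n+1)^{-7-\beta}$. For $V(n)=(n+1)^7$ we have
\[
P_1V(n)\,\le\,V(n)\Bigl(1-\frac1{n+2}\Bigr)^\beta+1
\,\le\,V(n)-\frac\beta2\,(n+1)^6+1\,.
\]
Hence \eqref{drift} holds with $\phi(v)=\frac\beta4v^{6/7}$, $b=1$ and the finite
set $C=\{f<1\}$. Condition \eqref{growth} holds with $\eta=2$ and $x_0=0$, and
$r(t)=\frac\beta4(1+\beta t/28)^6$. All hypotheses of \cite[Theorem~1.1]{SAP}
are satisfied.

Started from $0$, the chain satisfies $X(t)\le t$. So
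$\W_p^p(\delta_0P_t,\pi)\ge\sum_{n\ge2t}(n^3-t^3)^p\,\pi(n)$. Together with
\eqref{pointwise}, this gives
\[
K^{-1}\,t^{3p-6-\beta}\,\le\,\W_p^p(\delta_0P_t,\pi)\,\le\,K\,t^{3p-6}
\qquad\forall\,t\ge1\,,\ p\in[1,2]\,.
\]
Since $\beta$ can be arbitrarily small, the exponent $1-p/\eta$ in
\eqref{pointwise} cannot be increased in general.

For $p=\eta=2$, the factor printed in \cite[(1.5)]{SAP} is
$1\vee\bigl((1\wedge t^{-1/2})\,r(t)^{1/4}\bigr)$, which is of order $t$. That
inequality would give $\W_2(\delta_0P_t,\pi)=O(t^{-1})$, whereas
$\W_2(\delta_0P_t,\pi)\ge K^{-1}t^{-\beta/2}$. This proves the last claim of
Remark~\ref{R1}\,(a).

\subsection{A periodic chain with a transient state}\label{S3.2}

On $\{0,1,2\}$, let $P_1(0,0)=P_1(0,1)=\frac12$ and $P_1(1,2)=P_1(2,1)=1$. The
chain is irreducible and the whole space is petite, so \eqref{drift} and
\eqref{growth} hold with constant $V$ and $\phi$. There is no cyclic partition
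of the whole space, because $P_1(0,0)>0$. Yet \eqref{integrated} fails for $x=1$
and $y=2$. Thus the cyclic sets in the definition of aperiodicity cannot be
required to cover $\X$.

\section{Concluding Remarks}\label{S4}

The growth condition \eqref{growth} is used only in \eqref{wasserstein}. Without
it, Lemma~\ref{L4}, \eqref{tail} and \eqref{between} still give, when
$\phi'(v)\to0$,
\[
\norm{\delta_xP_t-\pi}_{r(t)+f}\le KV(x)\,,\qquad
\int_\T\norm{\delta_xP_s-\delta_yP_s}_{r(s)+f}\,\tau(\D s)
\le K\bigl(V(x)+V(y)\bigr)\,.
\]
By Young's inequality, these contain the weighted total variation bounds of
\cite{DFG} on which the subexponential part of \cite{SAP} relies.

As in \cite{SAP}, the constants are not explicit. Here they depend on the small
set in Lemma~\ref{L1} and on the choice of $\lambda$ and $N$ in Lemma~\ref{L4}.
When a quantitative mixing condition on a large set is available, the methods of
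\cite{DMS,CM} have the advantage of giving computable constants.

\begin{thebibliography}{99}

\bibitem{Bernou}
A.~Bernou.
On subexponential convergence to equilibrium of Markov processes.
arXiv:2004.12826.

\bibitem{CM}
J.~A. Ca\~nizo and S.~Mischler.
Harris-type results on geometric and subgeometric convergence to equilibrium for
stochastic semigroups.
\emph{J. Funct. Anal.} 284 (2023), 109830.

\bibitem{Datko}
R.~Datko.
Extending a theorem of A.~M. Liapunov to Hilbert space.
\emph{J. Math. Anal. Appl.} 32 (1970), 610--616.

\bibitem{DFG}
R.~Douc, G.~Fort and A.~Guillin.
Subgeometric rates of convergence of $f$-ergodic strong Markov processes.
\emph{Stochastic Process. Appl.} 119 (2009), 897--923.

\bibitem{DFMS}
R.~Douc, G.~Fort, E.~Moulines and P.~Soulier.
Practical drift conditions for subgeometric rates of convergence.
\emph{Ann. Appl. Probab.} 14 (2004), 1353--1377.

\bibitem{DMS}
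R.~Douc, E.~Moulines and P.~Soulier.
Subgeometric ergodicity of Markov chains.
arXiv:0706.1837.

\bibitem{DMT}
D.~Down, S.~P. Meyn and R.~L. Tweedie.
Exponential and uniform ergodicity of Markov processes.
\emph{Ann. Probab.} 23 (1995), 1671--1691.

\bibitem{FR}
G.~Fort and G.~O. Roberts.
Subgeometric ergodicity of strong Markov processes.
\emph{Ann. Appl. Probab.} 15 (2005), 1565--1589.

\bibitem{GP}
P.~Gwiazda and B.~Perthame.
Invariants and exponential rate of convergence to steady state in the renewal
equation.
\emph{Markov Process. Related Fields} 12 (2006), 413--424.

\bibitem{Hairer}
M.~Hairer.
\emph{Convergence of Markov Processes}.
Lecture notes, 2016.

\bibitem{MT2}
S.~P. Meyn and R.~L. Tweedie.
Stability of Markovian processes II: continuous-time processes and sampled
chains.
\emph{Adv. in Appl. Probab.} 25 (1993), 487--517.

\bibitem{MT}
S.~P. Meyn and R.~L. Tweedie.
\emph{Markov Chains and Stochastic Stability}, 2nd ed.
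Cambridge University Press, 2009.

\bibitem{MX}
A.~Mijatovi\'c and H.~Xie.
Tempered Langevin diffusions with polynomial-tailed targets: explosions, moment
thresholds and ergodicity.
arXiv:2610.30024.

\bibitem{Nummelin}
E.~Nummelin.
\emph{General Irreducible Markov Chains and Non-negative Operators}.
Cambridge University Press, 1984.

\bibitem{NT}
E.~Nummelin and P.~Tuominen.
The rate of convergence in Orey's theorem for Harris recurrent Markov chains
with applications to renewal theory.
\emph{Stochastic Process. Appl.} 15 (1983), 295--311.

\bibitem{Perthame}
B.~Perthame.
\emph{Transport Equations in Biology}.
Birkh\"auser, 2007.

\bibitem{SAP}
N.~Sandri\'c, A.~Arapostathis and G.~Pang.
Subexponential upper and lower bounds in Wasserstein distance for Markov
processes.
arXiv:1907.05250.

\bibitem{TT}
P.~Tuominen and R.~L. Tweedie.
Subgeometric rates of convergence of $f$-ergodic Markov chains.
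\emph{Adv. in Appl. Probab.} 26 (1994), 775--798.

\bibitem{Villani}
C.~Villani.
\emph{Optimal Transport: Old and New}.
Springer, 2009.

\end{thebibliography}

\end{document}
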